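\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\HHH}{{\mathcal H}}
\newcommand{\tX}{{\widetilde X}}
\newcommand{\tD}{{\widetilde\Delta}}
\newcommand{\lra}{\longrightarrow}

\title[Ten jumping lines]{Ten jumping lines and the Abel--Jacobi map
of elliptic quintics on a cubic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Iliev and Markushevich
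that, on any smooth cubic threefold, the moduli space of rank 2
vector bundles coming from normal elliptic quintics is an open
subset of the intermediate Jacobian. Equivalently, the
Abel--Jacobi map of elliptic quintics has fibers $\PP^5$. It is
shown that a general such bundle is determined by its ten jumping
lines incident to a fixed line, and that these ten lines are
determined by its Abel--Jacobi invariant. No parametrization of
the intermediate Jacobian or of its theta divisor is used.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Clemens and Griffiths \cite{CG}, the intermediate
Jacobian $J^2(X)$ of a smooth cubic threefold $X$ has been studied
through families of curves of low degree on $X$. For normal elliptic
quintics, Markushevich and Tikhomirov \cite{MT} decomposed the
Abel--Jacobi map into a $\PP^5$-fibration over a moduli space $M$ of
vector bundles, followed by an \'etale map $\Psi:M\to J^2(X)$. They
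left the degree of $\Psi$ open. The main theorem of Iliev and
Markushevich \cite[Theorem 3.2]{IM} says that this degree is 1.
We give a simpler proof of that theorem, valid for every smooth $X$
(Theorem \ref{main}).

The original proof reduces the problem to Iliev's parametrization of
$J^2(X)$ by rational quartics bisecant to a line $l$ \cite{I}. The
reduction uses Pfaffian representations of $X$, Fano threefolds of
degree 14, smoothings of reducible curves and a computer calculation.
A deformation argument then passes from a generic cubic to an
arbitrary one. Harris, Roth and Starr \cite{HRS} gave another
approach, by residuation and an analysis of divisors in $J^2(X)$.

The simplest proof known to us is Beauville's
\cite[Sects. 3--5]{B2}. It greatly shortens the reduction, but still
rests on the parametrization by quartics. This is obtained from
Mumford's identification of $J^2(X)$ with a Prym variety, and from
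the decomposition of a certain variety of divisors $W$ into an even
and an odd irreducible component, the odd one being birational to the
Prym variety. A study of twisted cubics and Hirzebruch surfaces
matches the cubics with the even component, and so the quartics with
the odd one.

Our observation is that the parametrization can be omitted. We go
from the bundle directly to a divisor on a curve, and apply Abel's
theorem. Let $\tD$ be the curve of lines on $X$ meeting $l$. There
are three steps.
\begin{enumerate}
\item For \emph{every} $[\EEE]\in M$, the jumping lines of $\EEE$
form an effective divisor $D_\EEE$ of degree 10 on $\tD$, whose class
depends only on $\Psi([\EEE])$ (Lemmas \ref{incidence} and
\ref{jump}).
\item If $\Psi([\EEE])$ is general, a dimension count shows that
$D_\EEE$ is the only effective divisor in its class
(Lemma \ref{count}).
\item In that case $\EEE$ is, up to a blowup and a twist, the kernel
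of the evaluation map of a line bundle which can be read off from
$D_\EEE$ (Proposition \ref{reconstruct}).
\end{enumerate}
Since the first step needs no hypothesis on $\EEE$, all genericity
can be imposed on the point of $J^2(X)$. For this reason we never have
to show that a family of curves is irreducible, or to describe its
general member. Twisted cubics, quartics, Pfaffians and parity do not
occur. All that remains of Mumford's theorem is the finiteness of a
kernel, which we check in a few lines.

Several ingredients are borrowed. The surface swept out by the conics
lying over a plane conic, and the ten lines on it, come from
\cite{I}, \cite{IM} and \cite{B2}. The pencil of sections of
$\EEE(1)$ vanishing on $l$ appears in \cite[Lemma 3.4]{IM} and
\cite[Lemma 5.1]{B2}. The variety $W$ is classical in the theory of
Prym varieties. A birational map from $M$ to a component of $W$ is
also constructed by Lee \cite{L}, through the Clifford modules of
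Lahoz, Macr\`\i\ and Stellari \cite{LMS}. Divisors of jumping lines
go back to Barth \cite{Ba}, and were studied on $X$ by Kuznetsov
\cite{K}. The kernel in the third step is an elementary
transformation in the sense of Maruyama \cite{Ma}. Apart from
classical facts, our proof quotes only the theorem of \cite{MT},
which is needed to state the result.

\section{Elliptic quintics and vector bundles}

Throughout, $X\subset\PP^4$ is an arbitrary smooth cubic threefold
over $\CC$ and $H$ is its hyperplane class. The abelian variety
$J^2(X)$ has dimension 5, and $\AJ$ denotes the Abel--Jacobi map on
1-cycles of degree 0. A normal elliptic quintic is a smooth connected
curve of genus 1 and degree 5 spanning $\PP^4$. For such a curve
$C\subset X$, Serre's construction gives a stable rank 2 bundle $\EEE$
with trivial determinant and an exact sequence
\begin{equation}\label{serre}
0\lra\OOO_X\lra\EEE(1)\lra\III_C(2)\lra 0 .
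\end{equation}
We take Chern classes in the Chow ring, so that $c_2(\EEE)=C-H^2$ is
a class of degree 2.

Let $M$ be the set of these bundles in the moduli space of stable
bundles on $X$. Let $\HHH$ be the family of zero schemes of nonzero
sections of the bundles $\EEE(1)$, $[\EEE]\in M$. Fix a curve
$C_0\subset X$ of degree 5, and define $\Phi:\HHH\to J^2(X)$ by
$\Phi(C)=\AJ(C-C_0)$.

\begin{theorem}[Markushevich--Tikhomirov]\label{MT}
The sets $M$ and $\HHH$ are nonempty smooth open subsets of the moduli
space and of the Hilbert scheme respectively. One has
$\Phi=\Psi\circ\phi$, where $\phi:\HHH\to M$ is a fibration with
fibers $\PP(H^0(\EEE(1)))\simeq\PP^5$ and $\Psi:M\to J^2(X)$ is
\'etale.
\end{theorem}

See \cite[Sect. 4 and Theorem 5.6]{MT}, and also
\cite[Proposition 2.3]{B2}. We do not assume $M$ irreducible.
By definition,
\begin{equation}\label{psi}
\Psi([\EEE])=\AJ\bigl(c_2(\EEE)+H^2-C_0\bigr).
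\end{equation}
Here is the statement to be proved.

\begin{theorem}[Iliev--Markushevich]\label{main}
For every smooth cubic threefold $X$, the map $\Psi$ has degree $1$
and identifies $M$ with an open subset of $J^2(X)$. Every nonempty
fiber of $\Phi$ is a single $\PP^5$.
\end{theorem}

The sequence (\ref{serre}) will be used again only in the next lemma.

\begin{lemma}\label{pencil}
Let $[\EEE]\in M$ and let $l\subset X$ be a line. There are sections
$s,t$ of $\EEE(1)$ vanishing on $l$ such that $s\wedge t\neq0$.
\end{lemma}

\begin{proof}
The ideal of a normal elliptic quintic is generated by five
independent quadrics \cite[Ch. IV]{Hu}. As $H^1(\OOO_X)=0$, it follows
from (\ref{serre}) that $\EEE(1)$ is globally generated, with
$h^0(\EEE(1))=6$ and $h^0(\EEE)=0$. The restriction $\EEE(1)|_l$ is
globally generated of rank 2 and degree 2, so $h^0(\EEE(1)|_l)=4$.
Hence two linearly independent sections $s,t$ vanish on $l$. Since
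$h^0(\EEE)=0$ and $H$ generates $\Pic X$, the section $s$ vanishes on
no divisor. If $s\wedge t$ were zero, $t/s$ would be a rational
function without poles, hence a constant, contrary to the choice of
$s,t$.
\end{proof}

\section{Divisors on the curve of incident lines}

Fix a general line $l\subset X$. We recall the classical description
of the projection from $l$ (see \cite[Appendix C]{CG}, \cite{Mu},
\cite[Ch. I]{B1}). Let $\sigma:\tX\to X$ be the blowup of $l$, with
exceptional divisor $R$. The class $h=\sigma^*H-R$ defines a conic
bundle $p:\tX\to\PP^2$. Its discriminant $\Delta$ is a smooth quintic,
and the fiber over each point of $\Delta$ is a pair of distinct lines.
These lines are the points of a smooth connected curve $\tD$, which is
an \'etale double cover $\pi:\tD\to\Delta$. The preimage under $p$ of
a smooth curve transversal to $\Delta$ is a smooth surface.

Let $\rho:T\to\tD$ be the $\PP^1$-bundle whose fiber over $m$ is the
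line $m$. The natural map $\nu:T\to\tX$ is birational onto the reduced
divisor $\Sigma=p^*\Delta$. Put $e=\sigma\nu$, and define
$$
I:CH^2(X)\lra\Pic\tD,\qquad I(\gamma)=\rho_*e^*\gamma .
$$

\begin{lemma}\label{incidence}
(i) If $\gamma$ has degree $d$, then $\pi_*I(\gamma)$ is the class of
$\OOO_\Delta(d)$.

(ii) There is a homomorphism of abelian varieties
$\alpha:J^2(X)\to\Pic^0\tD$ with finite kernel such that
$I(\gamma)=\alpha(\AJ(\gamma))$ for all $\gamma$ of degree $0$.
\end{lemma}

\begin{proof}
(i) Since $\nu_*[T]=[\Sigma]$, the projection formula gives
$$
\pi_*I(\gamma)=(p|_\Sigma)_*(\sigma^*\gamma|_\Sigma)
=(p_*\sigma^*\gamma)|_\Delta .
$$
The class $p_*\sigma^*\gamma$ on $\PP^2$ has degree
$h\cdot\sigma^*\gamma=d$.

(ii) Abel--Jacobi maps commute with pull-back \cite[\S7]{EV}, and on
0-cycles they are Albanese maps, which commute with push-forward.
By Abel's theorem, the required formula therefore holds for the
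homomorphism $\alpha$ induced by the morphism of Hodge structures
$\rho_*e^*:H^3(X)\to H^1(\tD)$. Its kernel is finite if this morphism
is injective over $\QQ$. As $\sigma^*$ is injective, it is enough to
consider $\rho_*\nu^*$.

We have $p_*\QQ=\QQ$, $R^1p_*\QQ=R^3p_*\QQ=0$ and $H^3(\PP^2,\QQ)=0$.
So the Leray spectral sequence embeds $H^3(\tX,\QQ)$ into
$H^1(\PP^2,R^2p_*\QQ)$. By its functoriality, $\rho_*\nu^*$ is, up to
sign, this embedding followed by $H^1(r)$, where
$r:R^2p_*\QQ\to\pi_*\QQ_{\tD}$ records the degrees of a class on the
two components of a singular fiber. The sequence
$$
0\lra\QQ_{\PP^2}\xrightarrow{\ \sigma^*H\ }R^2p_*\QQ
\xrightarrow{\ \bar r\ }(\pi_*\QQ_{\tD})/\QQ_\Delta\lra0,
$$
with $\bar r$ induced by $r$, is exact on every stalk. Since
$H^1(\PP^2,\QQ)=0$, the map $H^1(\bar r)$ is injective, and hence so
is $H^1(r)$.
\end{proof}

Restriction to $\Delta$ identifies the $\PP^5$ of plane conics with
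the complete linear system $|\OOO_\Delta(2)|$. Set
$$
W=\{D\in\Sym^{10}\tD\mid\pi_*D\in|\OOO_\Delta(2)|\}.
$$
Call $D\in W$ \emph{good} if $\dim|D|=0$ and the conic cutting out
$\pi_*D$ is smooth and transversal to $\Delta$.

\begin{lemma}\label{count}
There is a closed subset $\Lambda\subset\Pic^{10}\tD$ of dimension at
most $4$ such that every $D\in W$ whose class lies outside $\Lambda$
is good.
\end{lemma}

\begin{proof}
The map $\pi_*:W\to\PP^5$ is finite. Thus $W$ is projective of
dimension at most 5, and the divisors lying over singular or
non-transversal conics form a closed subset $W'$ of dimension at
most 4. Since $\pi_*$ respects linear equivalence, the fiber through
$D$ of the natural map $w:W\to\Pic^{10}\tD$ is the whole of $|D|$.
The points over which $w$ has a fiber of positive dimension form a
closed set of dimension at most $\dim W-1\le4$. Take for $\Lambda$ the
union of this set and $w(W')$.
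\end{proof}

\section{Jumping lines and the fibers of $\Phi$}

Let $[\EEE]\in M$; we write $\EEE$ also for $\sigma^*\EEE$. Choose
$s,t$ as in Lemma \ref{pencil}. Their pull-backs vanish on $R$, so we
may regard them as sections of $\EEE(h)$ on $\tX$. Then $s\wedge t$ is
a nonzero element of $H^0(\OOO_\tX(2h))=H^0(\OOO_{\PP^2}(2))$. It
defines a conic $Q_\EEE\subset\PP^2$, which may be singular or
nonreduced. As usual, a line $m$ is \emph{jumping} if $\EEE|_m$ is
nontrivial. Since $\EEE|_m$ has degree 0, a nonzero section of
$\EEE|_m$ has a zero if and only if $m$ is jumping.

\begin{lemma}\label{jump}
The class $I(c_2(\EEE))$ contains a divisor $D_\EEE\in W$ whose support
is the set of jumping lines $m\in\tD$. This support lies over
$Q_\EEE$.
\end{lemma}

\begin{proof}
The section $s$ has no zeros outside $p^{-1}(Q_\EEE)$, and $Q_\EEE$
meets the irreducible quintic $\Delta$ in a finite set. Hence the
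zeros of $\nu^*s$ lie in finitely many fibers of $\rho$. Divide
$\nu^*s$ by the equation of the divisorial part of its zero scheme.
Both this divisor and $\nu^*h$ are pulled back from $\tD$. We thus get
a section $s_0$ of $e^*\EEE\otimes\rho^*A$, for some $A\in\Pic\tD$,
whose zero scheme $Z$ is finite and lies over $Q_\EEE$. As
$c_1(\EEE)=0$ and $c_1(A)^2=0$, we have in $CH_0(T)$
$$
[Z]=c_2(e^*\EEE\otimes\rho^*A)=e^*c_2(\EEE).
$$
So $D_\EEE=\rho_*[Z]$ is an effective divisor of class
$I(c_2(\EEE))$. It belongs to $W$ by Lemma \ref{incidence}, (i).
For every $m\in\tD$, the section $s_0$ restricts to a nonzero section
of $\EEE|_m$. Therefore $Z$ meets the fiber over $m$ exactly when $m$
is jumping.
\end{proof}

\begin{proposition}\label{reconstruct}
Let $[\EEE],[\EEE']\in M$. If $D_\EEE=D_{\EEE'}$ and this divisor is
good, then $\EEE\simeq\EEE'$.
\end{proposition}

\begin{proof}
The divisor $\pi_*D_\EEE$ consists of ten distinct points of a smooth
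conic $Q$ transversal to $\Delta$. These points lie on $Q_\EEE$ and on
$Q_{\EEE'}$, so $Q_\EEE=Q_{\EEE'}=Q$ by B\'ezout's theorem. The surface
$Y=p^{-1}(Q)$ is smooth and irreducible. Let $f$ be the class of a
fiber of $Y\to Q\simeq\PP^1$, so that $h|_Y=2f$.

Consider the map $(s,t):\EEE(-h)\simeq\EEE(h)^\vee\to
\OOO_\tX^{\oplus2}$. Its determinant is the equation of $Y$. It has
rank 1 at every point of $Y$, because at a point of rank 0 the
determinant would vanish to order at least 2. Hence there is an exact
sequence
\begin{equation}\label{elementary}
0\lra\EEE(-h)\lra\OOO_\tX^{\oplus2}\lra L\lra0
\end{equation}
with $L$ a line bundle on $Y$. The two sections generating $L$ define
a morphism $g:Y\to\PP^1$ with $L=g^*\OOO(1)$. In particular, $L$ is
nef and $L^2=0$.

Restrict (\ref{elementary}) to $Y$. The bundle $\EEE(-h)|_Y$ maps onto
$\ker(\OOO_Y^{\oplus2}\to L)=L^{-1}$. Twisting by $h$ and comparing
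determinants, we obtain
\begin{equation}\label{onY}
0\lra L(-2f)\lra\EEE|_Y\lra L^{-1}(2f)\lra0 .
\end{equation}
It follows that $4=2h\cdot c_2(\EEE)=-(L-2f)^2=4\,L\cdot f$, that is,
$L\cdot f=1$. This has two consequences.

First, $g$ maps a smooth fiber of $Y\to Q$ isomorphically onto $\PP^1$.
So $g$ has a section, whence $g_*\OOO_Y=\OOO_{\PP^1}$ and $h^0(L)=2$.
The two sections in (\ref{elementary}) are independent, because $L$ is
nontrivial. Therefore
\begin{equation}\label{kernel}
\EEE(-h)\simeq\ker\bigl(H^0(L)\otimes\OOO_\tX\lra L\bigr).
\end{equation}

Second, if $m$ is a component of a singular fiber of $Y\to Q$, then
$b=L\cdot m$ is 0 or 1, since $L$ is nef. By (\ref{onY}), $\EEE|_m$ has
a subbundle $\OOO_m(b)$ with quotient $\OOO_m(-b)$. So $b=1$ exactly
when $m$ is jumping, that is, when $m$ is a point of $D_\EEE$.

Let $L'$ be the line bundle on $Y$ obtained in the same way from
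$\EEE'$. We have shown that $L'\otimes L^{-1}$ has degree 0 on each
component of each fiber of $Y\to Q$. The fibers are reduced conics, so
this bundle is trivial on all of them, and is thus pulled back from
$Q$. Write $L'=L(kf)$. Then $0=L'^2=L^2+2k\,L\cdot f=2k$, and so
$L'\simeq L$. By (\ref{kernel}), $\EEE$ and $\EEE'$ are isomorphic on
$\tX$. Applying $\sigma_*$, we see that they are isomorphic on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=I(C_0-H^2)\in\Pic^{10}\tD$. By (\ref{psi}),
Lemma \ref{incidence}, (ii) and Lemma \ref{jump}, the class of
$D_\EEE$ is
\begin{equation}\label{class}
[D_\EEE]=\alpha\bigl(\Psi([\EEE])\bigr)+\delta
\qquad\text{for every }[\EEE]\in M .
\end{equation}
Since $\alpha$ has finite kernel and $\dim\Lambda\le4<\dim J^2(X)$,
the set
$$
U=\{z\in J^2(X)\mid\alpha(z)+\delta\notin\Lambda\}
$$
is a dense Zariski open subset of $J^2(X)$. Suppose that
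$\Psi([\EEE])=\Psi([\EEE'])\in U$. By (\ref{class}) and
Lemma \ref{count}, the divisors $D_\EEE$ and $D_{\EEE'}$ are linearly
equivalent and good. Hence they are equal, and $\EEE\simeq\EEE'$ by
Proposition \ref{reconstruct}. Thus each point of $U$ has at most one
preimage in $M$.

Being \'etale, $\Psi$ is an open map in the classical topology.
Suppose that two distinct points of $M$ have the same image, and choose
disjoint open neighborhoods of them. The images of these neighborhoods
intersect in a nonempty open set. This set meets $U$, which gives a
point of $U$ with two preimages, a contradiction.

So $\Psi$ is injective and \'etale, hence an open immersion. In
particular $M$ is irreducible and $\deg\Psi=1$. Finally, the nonempty
fibers of $\Phi=\Psi\circ\phi$ are those of $\phi$, and each of them is
a $\PP^5$ by Theorem \ref{MT}.
\end{proof}

\begin{thebibliography}{HRSS}

\bibitem[Ba]{Ba} W. Barth, {\it Some properties of stable rank-$2$
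vector bundles on $\PP_n$}, Math. Ann. {\bf 226}, 125--150 (1977).

\bibitem[B1]{B1} A. Beauville, {\it Vari\'et\'es de Prym et jacobiennes
interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 10}, 309--391
(1977).

\bibitem[B2]{B2} A. Beauville, {\it Vector bundles on the cubic
threefold}, Contemp. Math. {\bf 312}, 71--86 (2002);
arXiv:math/0005017.

\bibitem[CG]{CG} H. Clemens, P. Griffiths, {\it The intermediate
Jacobian of the cubic threefold}, Ann. of Math. {\bf 95}, 281--356
(1972).

\bibitem[EV]{EV} H. Esnault, E. Viehweg, {\it Deligne--Beilinson
cohomology}, in: Beilinson's conjectures on special values of
$L$-functions, Perspect. Math. 4, Academic Press, 1988, 43--91.

\bibitem[HRS]{HRS} J. Harris, M. Roth, J. Starr, {\it Abel--Jacobi maps
associated to smooth cubic threefolds}, arXiv:math/0202080.

\bibitem[Hu]{Hu} K. Hulek, {\it Projective geometry of elliptic curves},
Ast\'erisque {\bf 137} (1986).

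\bibitem[I]{I} A. Iliev, {\it Minimal sections of conic bundles},
Boll. Unione Mat. Ital. (8) {\bf 2B}, 401--428 (1999).

\bibitem[IM]{IM} A. Iliev, D. Markushevich, {\it The Abel--Jacobi map
for a cubic threefold and periods of Fano threefolds of degree $14$},
Doc. Math. {\bf 5}, 23--47 (2000); arXiv:math/9910058.

\bibitem[K]{K} A. Kuznetsov, {\it Instanton bundles on Fano threefolds},
Cent. Eur. J. Math. {\bf 10}, 1198--1231 (2012); arXiv:1203.3975.

\bibitem[LMS]{LMS} M. Lahoz, E. Macr\`\i, P. Stellari,
{\it Arithmetically Cohen--Macaulay bundles on cubic threefolds},
Algebr. Geom. {\bf 2}, 231--269 (2015); arXiv:1502.02257.

\bibitem[L]{L} J. C. Lee, {\it Moduli spaces of modules over even
Clifford algebras and Prym varieties}, arXiv:2112.09869.

\bibitem[MT]{MT} D. Markushevich, A. S. Tikhomirov, {\it The
Abel--Jacobi map of a moduli component of vector bundles on the cubic
threefold}, J. Algebraic Geom. {\bf 10}, 37--62 (2001);
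arXiv:math/9809140.

\bibitem[Ma]{Ma} M. Maruyama, {\it Elementary transformations in the
theory of algebraic vector bundles}, Lecture Notes in Math. {\bf 961},
241--266 (1982).

\bibitem[Mu]{Mu} J. P. Murre, {\it Algebraic equivalence modulo rational
equivalence on a cubic threefold}, Compositio Math. {\bf 25}, 161--206
(1972).

\end{thebibliography}
\end{document}
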